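\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Cs}{\ensuremath{\mathrm C^\ast}}
\newcommand{\Otwo}{\mathcal O_2}
\newcommand{\AI}{\mathcal A_{[0,1]}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem2}[lemma]{Theorem}

\begin{document}
\title{Traceless AF embeddings via paths of seminorms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I give a short proof of Gabe's theorem that a separable, exact \Cs-algebra embeds into the cone over $\Otwo$, or equivalently into R{\o}rdam's algebra $\AI$, precisely when $\emptyset$ is the only compact, open set in its primitive ideal space. The proof joins zero to the norm by a path of \Cs-seminorms and lifts this to a path of $\ast$-homomorphisms. It needs neither the ideal related $\Otwo$-embedding theorem nor the theory of continuous lattices.
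\end{abstract}

\maketitle

\section{Introduction}

A cone behaves like a finite \Cs-algebra, however infinite its fibres may be. Voiculescu \cite{Voiculescu} proved that cones are quasidiagonal, and Ozawa \cite{Ozawa} that separable, exact cones embed into AF algebras. R{\o}rdam \cite{Rordam} recovered the latter result by showing that a certain inductive limit $\AI$ of cones over matrix algebras absorbs $\mathcal O_\infty$.

This raises the question of which \Cs-algebras sit inside a cone. Dadarlat and Pennig \cite[Proposition 2.7]{DP} observed that a non-empty, compact, open subset of the primitive ideal space rules out even an approximate embedding. Gabe \cite{Gabe} proved that for separable, exact \Cs-algebras there is no other obstruction. From this he obtained the solution of the AF embedding problem in the traceless case, and a description of the nuclear \Cs-algebras whose $E$-theory can be unsuspended.

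Gabe's argument has two substantial ingredients. The first is the structure theory of continuous lattices and compact semilattices \cite{GHKLMS}, which supplies an arc of ideals. The second is the ideal related $\Otwo$-embedding theorem, due to Kirchberg \cite{Kirchberg}, in the form \cite[Theorem 6.1]{GabeO2}; see also \cite{GabeOinfty} for a later treatment. The recent survey \cite{Schafhauser} describes the same route, and I know of no other.

I show that both ingredients can be dropped. The first is replaced by one application of Zorn's lemma and a limit. The second is replaced by the ordinary $\Otwo$-embedding theorem and a direct gluing argument on the interval.

\subsection{Strategy and statement of results}

The goal is the following result, which is the main theorem of \cite{Gabe}.

\begin{theorem}[Gabe]\label{t:A}
For a separable, exact \Cs-algebra $A$, these four conditions are equivalent:
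\begin{itemize}
\item[$(i)$] there is an embedding $A\hookrightarrow \AI$;
\item[$(ii)$] there is an embedding $A\hookrightarrow C_0((0,1],\Otwo)$;
\item[$(iii)$] $A$ is a subalgebra of some zero-homotopic \Cs-algebra;
\item[$(iv)$] the only compact, open subset of $\Prim A$ is the empty set.
\end{itemize}
\end{theorem}

Call a family $(p_t)_{t\in[0,1]}$ of \Cs-seminorms on $A$ a \emph{seminorm path} if $p_0=0$, $p_1=\|\cdot\|$, and $t\mapsto p_t(a)$ is continuous for every $a\in A$. It is \emph{increasing} if $p_s\leq p_t$ whenever $s\leq t$. Each of $(i)$--$(iii)$ visibly produces a seminorm path, and the intermediate value theorem then gives $(iv)$. Conversely, $(iv)$ produces an increasing seminorm path by an elementary argument. It remains to lift that path.

\begin{theorem}\label{t:B}
Let $(p_t)$ be an increasing seminorm path on a separable, exact \Cs-algebra $A$. Then there is a $\ast$-homomorphism $\Phi\colon A\to C_0((0,1],\Otwo)$ with $\|\Phi(a)(t)\|=p_t(a)$ for all $a\in A$ and $t\in(0,1]$. In particular, $\Phi$ is injective.
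\end{theorem}

Section \ref{s:A} derives Theorem \ref{t:A} from Theorem \ref{t:B}. Like Gabe, I quote R{\o}rdam's theorem that $\AI$ absorbs $\mathcal O_\infty$. Here it is used only for $(ii)\Rightarrow(i)$, and neither the ideal lattice nor the contractibility of $\AI$ is needed.

Theorem \ref{t:B} is not a new statement. The quotients $A/\ker p_t$ form a continuous field, so it follows from the embedding theorems for exact continuous fields of Blanchard and Kirchberg \cite{Blanchard} and of Kirchberg and Phillips \cite{KP2}. Dadarlat and Pennig \cite{DP} applied Blanchard's theorem over $\Prim A$ when this space is Hausdorff; the point here is that a field over $[0,1]$ serves in all cases. A reader who accepts those theorems may stop after Section \ref{s:A}.

I do not assume them, since the case at hand has a short proof from four standard facts, given in Section \ref{s:B}. Its plan, to find nearby embeddings of nearby fibres and then glue, goes back to Haagerup and R{\o}rdam \cite{HR} and to \cite{KP2}. The gluing is carried out on discontinuous families of genuine $\ast$-homomorphisms, so no approximately multiplicative maps, sequence algebras or $KK$-theory appear.

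\section{Proof of Theorem \ref{t:A}}\label{s:A}

All ideals are closed and two-sided. The \Cs-seminorms on $A$ are exactly the maps $a\mapsto\|a+I\|$ for ideals $I$, and $I\mapsto\{P\in\Prim A: I\not\subseteq P\}$ is an order isomorphism from the ideals onto the open subsets of $\Prim A$. Moreover, $P\mapsto\|a+P\|$ is lower semicontinuous on $\Prim A$, and
\begin{equation}\label{eq:sup}
\|a+I\|=\sup\{\|a+P\| : P\in\Prim A,\ I\subseteq P\},
\end{equation}
where $\sup\emptyset=0$. See \cite[Chapters 2 and 3]{Dixmier}.

\begin{lemma}\label{l:obstruction}
If a separable \Cs-algebra $A$ has a seminorm path, then $\emptyset$ is the only compact, open subset of $\Prim A$.
\end{lemma}
\begin{proof}
Suppose $U\neq\emptyset$ is compact and open, and let $a$ be a strictly positive element of the corresponding ideal. Then $\|a+P\|>0$ exactly when $P\in U$. By lower semicontinuity this function has a minimum $\delta>0$ on $U$. So by \eqref{eq:sup}, $p(a)\in\{0\}\cup[\delta,\infty)$ for every \Cs-seminorm $p$. Hence $p_t(a)$ cannot move continuously from $0$ to $\|a\|>0$.
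\end{proof}

The next lemma takes the place of the arc of ideals in \cite[Section 2]{Gabe}. Its proof adapts the classical construction of order arcs in the hyperspace of a continuum by means of a Whitney map, see \cite{Kelley}.

\begin{lemma}\label{l:path}
If $A$ is separable and $\emptyset$ is the only compact, open subset of $\Prim A$, then $A$ has an increasing seminorm path.
\end{lemma}
\begin{proof}
Give the set $\mathcal S$ of \Cs-seminorms on $A$ the pointwise order and topology. It is closed in $\prod_{a\in A}[0,\|a\|]$ and hence compact. Choose a dense sequence $(a_n)$ in the unit ball of $A$ and put
\[
\mu(p)=\sum_{n\geq1}2^{-n}p(a_n),\qquad p\in\mathcal S.
\]
Then $\mu$ is continuous and strictly increasing. An \emph{$\epsilon$-chain} is a finite sequence $0=q_0\leq\dots\leq q_m$ in $\mathcal S$ with $\mu(q_{j+1})-\mu(q_j)<\epsilon$ for all $j$.

\emph{Claim:} For every $\epsilon>0$, some $\epsilon$-chain ends at the norm.

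Let $\mathcal R$ be the set of endpoints of $\epsilon$-chains. A non-empty, totally ordered subset of $\mathcal R$ converges to its supremum, which therefore lies in $\mathcal R$ by continuity of $\mu$. So $\mathcal R$ has a maximal element $p$. Suppose $I=\ker p$ is non-zero. The open set corresponding to $I$ is not compact, so it is a directed union of strictly smaller open sets. Thus $I=\overline{\bigcup I_\lambda}$ for an increasing net of ideals $I_\lambda\subsetneq I$. The seminorms $a\mapsto\|a+I_\lambda\|$ are strictly larger than $p$ and converge to $p$, so eventually they lie in $\mathcal R$. This contradicts maximality and proves the claim.

Let $c=\mu(\|\cdot\|)$. For each $k\geq1$ choose a $\frac1k$-chain ending at the norm, and for $t\in[0,1]$ let $p_t^{(k)}$ be its first term at which $\mu\geq ct$. Then $p^{(k)}_t$ increases with $t$, and $ct\leq\mu(p^{(k)}_t)<ct+\frac1k$. Fix a free ultrafilter $\omega$ on $\mathbb N$ and let $p_t=\lim_{k\to\omega}p_t^{(k)}\in\mathcal S$. Then $p_t$ increases with $t$ and $\mu(p_t)=ct$. In particular $p_0=0$ and $p_1=\|\cdot\|$. Finally,
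\[
0\leq p_t(a_n)-p_s(a_n)\leq 2^nc\,(t-s),\qquad s\leq t,
\]
so $t\mapsto p_t(a)$ is continuous for $a=a_n$, and by density for all $a$.
\end{proof}

Fix a dense sequence $(t_n)$ in $[0,1)$. The algebra $\AI$ is the inductive limit of the algebras $C_0([0,1),M_{2^n})$ along the injective maps
\begin{equation}\label{eq:connecting}
f\mapsto\operatorname{diag}\bigl(f,\ f(\max\{\,\cdot\,,t_n\})\bigr).
\end{equation}

\begin{theorem2}[{R{\o}rdam \cite[Corollary 5.3]{Rordam}}]\label{t:Rordam}
$\AI\cong\AI\otimes\mathcal O_\infty$.
\end{theorem2}

\begin{proof}[Proof of Theorem \ref{t:A}]
$(iv)\Rightarrow(ii)$: Combine Lemma \ref{l:path} with Theorem \ref{t:B}.

$(ii)\Rightarrow(iii)$: Every cone is zero-homotopic.

$(iii)\Rightarrow(iv)$: If $A\subseteq D$ and $(h_t)$ is a homotopy from $0$ to $\mathrm{id}_D$, then $p_t(a)=\|h_t(a)\|$ is a seminorm path on $A$. Apply Lemma \ref{l:obstruction}.

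$(ii)\Rightarrow(i)$: This is the argument of \cite[Theorem 4.2]{Rordam}. The algebra $C_0((0,1])$ embeds into $\AI$ by construction, and $\Otwo$ embeds non-unitally into $\mathcal O_\infty$. So $C_0((0,1],\Otwo)$ embeds into $\AI\otimes\mathcal O_\infty\cong\AI$.

$(i)\Rightarrow(iv)$: The formula $p_t(f)=\sup\{\|f(s)\|:1-t\leq s<1\}$ defines a seminorm path on each $C_0([0,1),M_{2^n})$. The maps \eqref{eq:connecting} preserve $p_t$ because $\max\{s,t_n\}\geq s$. By density one gets a seminorm path on $\AI$. Restrict it to $A$ and apply Lemma \ref{l:obstruction}.
\end{proof}

\section{Proof of Theorem \ref{t:B}}\label{s:B}

Write u.c.p.\ for unital completely positive. Besides the nuclearity of $\Otwo$, the proof uses the following four facts.
\begin{itemize}
\item[(F1)] Every separable, unital, exact \Cs-algebra embeds unitally into $\Otwo$ \cite[Theorem 2.8]{KP1}.
\item[(F2)] If $B$ is unital and exact and $I$ is a proper ideal, then $B/I$ is exact, and every finite dimensional operator system in $B/I$ has a u.c.p.\ lift to $B$ \cite[Sections 9.1 and 9.4]{BO}.
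\item[(F3)] If $E\subseteq\Otwo$ is a finite dimensional operator system, every u.c.p.\ map $E\to\Otwo$ is a pointwise limit of maps $x\mapsto v^\ast xv$, where $v\in\Otwo$ is an isometry \cite[Propositions 0.4 and 1.7]{KP1}.
\item[(F4)] If $C\subseteq\mathbb B(H)$ is a separable, unital \Cs-subalgebra containing no non-zero compact operator, with $H$ separable, every u.c.p.\ map $C\to M_k$ is a pointwise limit of maps $x\mapsto V^\ast xV$, where $V\colon\mathbb C^k\to H$ is an isometry \cite[Section 1.7]{BO}.
\end{itemize}

Let $A$ and $(p_t)$ be as in Theorem \ref{t:B}, and let $B$ be $A$ with a new unit adjoined. The ideals $I_t=\ker p_t\subseteq A$ decrease as $t$ increases. By (F1) and (F2), choose for each $t\in[0,1]$ a unital $\ast$-homomorphism
\[
\phi_t\colon B\to\Otwo\qquad\text{with}\qquad\ker\phi_t=I_t.
\]
Then $\|\phi_t(a)\|=p_t(a)$ for $a\in A$. The task is to make these arbitrary choices continuous in $t$, by conjugating them inside the algebras $D_n=\Otwo^{\otimes n}$. Throughout, an algebra $D$ is identified with $D\otimes1\subseteq D\otimes\Otwo$, and $S_1,S_2$ are the generators of $\Otwo$.

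Choose a dense sequence $(z_n)$ in the unitary group of $B$, and put $K=\{z_n/n,\ z_n^\ast/n:n\geq1\}$. For u.c.p.\ maps $\theta,\eta\colon B\to D$ let
\[
d(\theta,\eta)=\sup_{b\in K}\|\theta(b)-\eta(b)\|.
\]
This is a complete metric, and convergence in it implies pointwise convergence.

For unital $\ast$-homomorphisms $\theta,\eta\colon B\to D$ and $x\in D$, write
\[
x\colon\theta\xrightarrow{\epsilon}\eta\qquad\text{if}\qquad\|x\theta(b)-\eta(b)x\|\leq\epsilon\quad\text{for all }b\in K.
\]
Taking adjoints reverses the arrow, since $K=K^\ast$. Errors add under sums, and under products of contractions. For an isometry $v\in D$,
\begin{equation}\label{eq:compress}
d(\theta,v^\ast\eta(\cdot)v)\leq\epsilon\quad\Longrightarrow\quad v\colon\theta\xrightarrow{\sqrt{2\epsilon}}\eta.
\end{equation}
Indeed, for a unitary $z\in B$ one has
\[
|v\theta(z)-\eta(z)v|^2=2\operatorname{Re}\bigl(\theta(z)^\ast(\theta(z)-v^\ast\eta(z)v)\bigr).
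\]

The first lemma is a version of \cite[Lemma 1.12]{KP1}.

\begin{lemma}\label{l:unitary}
Let $v\colon\theta\xrightarrow{\epsilon}\eta$ and $w\colon\eta\xrightarrow{\epsilon}\theta$ be isometries in $D$. Then there is a unitary $u\in D\otimes\Otwo$, given by a fixed $\ast$-polynomial in $v,w,S_1,S_2$, such that $d(u\theta(\cdot)u^\ast,\eta)\leq10\epsilon$.
\end{lemma}
\begin{proof}
Put
\[
x=v\otimes S_1,\qquad y=vv^\ast\otimes S_2+(1-vv^\ast)\otimes1,
\]
and define $x',y'$ in the same way from $w$. Then $x,y$ are isometries with $xx^\ast+yy^\ast=1$, and so are $x',y'$. Hence $u=xy'^\ast+yx'^\ast$ is unitary. As $y=1+vv^\ast\otimes(S_2-1)$, and similarly for $y'$,
\[
x\colon\theta\xrightarrow{\epsilon}\eta,\qquad y'^\ast\colon\theta\xrightarrow{4\epsilon}\theta,\qquad y\colon\eta\xrightarrow{4\epsilon}\eta,\qquad x'^\ast\colon\theta\xrightarrow{\epsilon}\eta.
\]
Therefore $u\colon\theta\xrightarrow{10\epsilon}\eta$.
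\end{proof}

Let $\rho(s,t)$ be the infimum of $d(u\phi_s(\cdot)u^\ast,\phi_t)$ over all unitaries $u\in D_2$. This is a pseudometric on $[0,1]$.

\begin{lemma}\label{l:near}
For every $t\in[0,1]$, $\rho(s,t)\to0$ as $s\to t$.
\end{lemma}
\begin{proof}
Fix $\epsilon>0$. The set $F=\{b\in K:\|b\|\geq\epsilon/2\}$ is finite, and two u.c.p.\ maps that are $\epsilon$-close on $F$ are $\epsilon$-close in the metric $d$. Let $E$ be the span of $F\cup\{1\}$. It suffices to find, for all $s$ near $t$, u.c.p.\ maps $T\colon\phi_t(E)\to\Otwo$ and $T'\colon\phi_s(E)\to\Otwo$ with
\[
\|T(\phi_t(b))-\phi_s(b)\|<\epsilon,\qquad\|T'(\phi_s(b))-\phi_t(b)\|<\epsilon,\qquad b\in F.
\]
For then (F3) replaces $T$ and $T'$ by compressions by isometries, and \eqref{eq:compress} and Lemma \ref{l:unitary} give $\rho(s,t)\leq10\sqrt{2\epsilon}$.

\emph{The map $T$.} By (F2) there is a u.c.p.\ map $\sigma\colon\phi_t(E)\to B$ with $\phi_t\circ\sigma=\mathrm{id}$. Take $T=\phi_s\circ\sigma$. For $b\in F$ the element $x=\sigma(\phi_t(b))-b$ lies in $I_t$, so as $s\to t$,
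\[
\|T(\phi_t(b))-\phi_s(b)\|=p_s(x)\to p_t(x)=0.
\]

\emph{The map $T'$.} If $t=0$, then $\phi_t$ factors through every $\phi_s$, which provides $T'$. If $t>0$, choose numbers $0\leq r_1<r_2<\cdots$ converging to $t$. Let $\pi_n$ be a unital representation of $B$ with kernel $I_{r_n}$ and infinite multiplicity on a separable Hilbert space $H_n$. By continuity of the path, $\pi=\bigoplus\pi_n$ has kernel $\bigcap I_{r_n}=I_t$.

Since $\Otwo$ is nuclear, there are u.c.p.\ maps $\alpha\colon\Otwo\to M_k$ and $\beta\colon M_k\to\Otwo$ with $\|\beta(\alpha(\phi_t(b)))-\phi_t(b)\|<\epsilon$ for $b\in F$. The map $\alpha\circ\phi_t$ factors through $\pi$. So (F4) gives an isometry $V\colon\mathbb C^k\to\bigoplus H_n$ for which $\gamma=\beta(V^\ast\pi(\cdot)V)$ satisfies $\|\gamma(b)-\phi_t(b)\|<\epsilon$ for $b\in F$. After a small perturbation, $V$ takes values in $H_1\oplus\dots\oplus H_m$ for some $m$. Then $\gamma$ vanishes on $I_{r_m}$, and hence on $I_s$ for all $s>r_m$. For such $s$, $\gamma=T'\circ\phi_s$ with $T'$ u.c.p.
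\end{proof}

An \emph{$\epsilon$-family} in $D_n$ is a family $(\theta_t)_{t\in[0,1]}$ of $\ast$-homomorphisms $B\to D_n$ such that, for every $t$, the map $\theta_t$ is conjugate to $\phi_t$ by a unitary in $D_n$ and
\[
\limsup_{s\to t}d(\theta_s,\theta_t)<\epsilon.
\]
The use of a partition of unity with orthogonal isometries in part (b) below is borrowed from \cite[Corollary 2.3]{Blanchard}.

\begin{lemma}\label{l:family}
Let $\epsilon>0$.
\begin{itemize}
\item[(a)] There is an $\epsilon$-family in $D_2$.
\item[(b)] If $(\theta_t)$ is an $\epsilon$-family in $D_n$ with $n\geq2$, then there is an $\frac\epsilon2$-family $(\theta'_t)$ in $D_{n+2}$ with $d(\theta'_t,\theta_t)\leq20\epsilon$ for all $t$.
\end{itemize}
\end{lemma}
\begin{proof}
(a): By Lemma \ref{l:near} and the triangle inequality, $\rho$ is continuous on $[0,1]^2$. So there is an $N$ such that $\rho(s,t)<\epsilon/3$ whenever $|s-t|\leq1/N$. Put $\theta_0=\phi_0$. Once $\theta_{j/N}$ is defined, choose for each $s\in(\frac jN,\frac{j+1}N]$ a conjugate $\theta_s$ of $\phi_s$ in $D_2$ with $d(\theta_s,\theta_{j/N})<\epsilon/3$. Then $d(\theta_s,\theta_t)<2\epsilon/3$ whenever $s$ and $t$ lie in a common interval $[\frac jN,\frac{j+1}N]$, so $(\theta_t)$ is an $\epsilon$-family.

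(b): By (a) there is an $\frac\epsilon2$-family $(\eta_t)$ in $D_2\subseteq D_n$. For each $t$, some unitary $W\in D_n$ conjugates $\eta_t$ to $\theta_t$, and then $W\colon\eta_s\xrightarrow{2\epsilon}\theta_s$ for all $s$ near $t$. By compactness there are unitaries $W_1,\dots,W_m\in D_n$ and a continuous partition of unity $h_1,\dots,h_m$ on $[0,1]$ such that $W_j\colon\eta_s\xrightarrow{2\epsilon}\theta_s$ whenever $h_j(s)>0$.

Choose isometries $R_1,\dots,R_m\in\Otwo$ with orthogonal ranges, and define continuous paths of isometries in $D_{n+1}$ by
\[
v_s=\sum_jh_j(s)^{1/2}\,W_j\otimes R_j,\qquad w_s=\sum_jh_j(s)^{1/2}\,W_j^\ast\otimes R_j.
\]
For any $x_1,\dots,x_m\in D_n$,
\[
\Bigl\|\sum_jh_j(s)^{1/2}x_j\otimes R_j\Bigr\|^2=\Bigl\|\sum_jh_j(s)\,x_j^\ast x_j\Bigr\|\leq\max_{j:\,h_j(s)>0}\|x_j\|^2.
\]
It follows that $v_s\colon\eta_s\xrightarrow{2\epsilon}\theta_s$ and $w_s\colon\theta_s\xrightarrow{2\epsilon}\eta_s$ for all $s$. Lemma \ref{l:unitary} gives a continuous path of unitaries $u_s\in D_{n+2}$ such that $\theta'_s=u_s\eta_s(\cdot)u_s^\ast$ satisfies $d(\theta'_s,\theta_s)\leq20\epsilon$. Since
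\[
d(\theta'_s,\theta'_t)\leq d(\eta_s,\eta_t)+2\|u_s-u_t\|,
\]
$(\theta'_t)$ is an $\frac\epsilon2$-family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
Lemma \ref{l:family} yields, inductively for $k\geq1$, a $2^{-k}$-family $(\theta^k_t)$ in $D_{2k}$ with $d(\theta^{k+1}_t,\theta^k_t)\leq20\cdot2^{-k}$ for all $t$. Hence $\theta^k_t$ converges as $k\to\infty$ to a $\ast$-homomorphism $\Phi_t\colon B\to D_\infty=\overline{\bigcup D_n}$, and $d(\Phi_t,\theta_t^k)\leq40\cdot2^{-k}$. Consequently
\[
\limsup_{s\to t}d(\Phi_s,\Phi_t)\leq81\cdot2^{-k}
\]
for every $k$, so $t\mapsto\Phi_t(b)$ is continuous for each $b\in B$.

Every $\theta^k_t$ is conjugate to $\phi_t$, so $\|\Phi_t(a)\|=p_t(a)$ for $a\in A$. In particular, $\Phi_0$ vanishes on $A$ and $\Phi_1$ is isometric on $A$. Finally, $D_\infty$ is separable, unital and nuclear, so by (F1) it may be regarded as a subalgebra of $\Otwo$. The formula $\Phi(a)(t)=\Phi_t(a)$ defines the required map.
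\end{proof}

\end{document}
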